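\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Oh}{\mathrm{O}}
\newcommand{\oh}{\mathrm{o}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\back}{\mathrm{back}}
\newcommand{\fas}{\mathrm{fas}}
\newcommand{\Sweep}{\textsc{Sweep}}
\newcommand{\Probe}{\textsc{Probe}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sorting and Minimum Finding under Stochastic Uncertainty:\\ Faster Algorithms, Hardness and Tight Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We are given $n$ independent random values, each lying in a known interval and revealed only by paying for a query.
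Chaplick, Halld\'orsson, de Lima and Tonoyan showed how to compute a decision tree of minimum expected cost for sorting the values in time $\Oh(n^3d^2)=\Oh(n^5)$, where $d$ is the clique number of the interval graph.
For identifying the minimum they obtained ratios $1.5$ and $1.4507$ against the offline optimum, and asked whether an optimal tree can be found efficiently.
We solve the sorting problem in time $\Oh(n^3)$, and in truly subcubic time when $d\le n^{1-\Omega(1)}$.
We prove that the minimum problem is strongly NP-hard, even with uniform query costs, and that it has an efficient polynomial-time approximation scheme.
We also lower both of its ratios to $4/3$ for arbitrary query costs, which is best possible.
\end{abstract}

\section{Introduction}

Suppose that a buyer holds rough quotes from $n$ suppliers, and wants to rank the suppliers or just to pick the cheapest.
Each quote is a price range, and turning it into a firm price takes work.
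Many of the firm prices may be unnecessary, and which ones are needed depends on the answers obtained so far.
Problems of this kind go back to Kahan~\cite{kahan} and to Olston and Widom~\cite{olston}; see~\cite{survey} for a survey.
Most of the literature lets an adversary choose the hidden values.

Chaplick, Halld\'orsson, de Lima and Tonoyan~\cite{chlt} introduced the stochastic version studied here.
The values $v_1,\ldots,v_n$ are independent, $v_i$ has a known distribution on an open interval $I_i=(\ell_i,r_i)$, and a query reveals $v_i$ at cost $w_i>0$.
For a given realization, a set of queries is {\bf feasible} if it determines an answer that is correct wherever the remaining values lie in their intervals.
A {\bf decision tree} makes queries adaptively until it has a feasible set.

There are two natural benchmarks for the cost $\ALG$ of a strategy.
One is $\opt^*$, the minimum expected cost of a decision tree; we call $\Exp[\ALG]/\opt^*$ the {\bf approximation ratio}.
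The other is the random variable $\OPT$, the cost of a cheapest feasible set for the realization.
It gives the {\bf competitive ratio} $\Exp[\ALG]/\Exp[\OPT]$ and the {\bf expected ratio} $\Exp[\ALG/\OPT]$.
Clearly $\Exp[\OPT]\le\opt^*$.

For sorting, Chaplick {\em et al.}\ compute an optimal decision tree in time $\Oh(n^3d^2)$, where $d$ is the clique number of the interval graph.
They ask whether $\Oh(n^4)$ is possible, and give reasons to doubt that their dynamic program can be brought down to $\oh(n^3)$.
For the minimum problem they obtain competitive ratio $1.5$ and expected ratio $1.4507$, and their main open question is the complexity of finding an optimal tree.
Bampis {\em et al.}~\cite{bampis} later proved a lower bound of $4/3$ on the competitive ratio and matched it for uniform query costs.
They also showed that, with arbitrary costs, the class of algorithms they use cannot go below $3/2$.

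\paragraph{Our results}
We compute an optimal decision tree for sorting in time $\Oh(n^3)$ and space $\Oh(n^2)$ (Theorem~\ref{thm:cubic}).
The key is an identity that replaces the expectation over a whole cascade of queries by two prefix sums.
It also reduces most of the work to $(\min,+)$ matrix products.
With the recent algorithm of Alman and Vassilevska Williams~\cite{avw}, this gives expected time $\Oh(n^2d+n^{2.9981})$ (Theorem~\ref{thm:subcubic}).
So the cubic bound can be beaten whenever $d=\oh(n)$; we do not beat it when $d=\Theta(n)$.

For the minimum problem we settle both the complexity and the best ratios.
Finding an optimal tree is strongly NP-hard even with uniform query costs, and there is no fully polynomial approximation scheme unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}).
On the other hand, for arbitrary costs, a tree with approximation ratio $1+\varepsilon$ can be found in time $2^{\poly(1/\varepsilon)}$ times a polynomial in the input size (Theorem~\ref{thm:eptas}).
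Under the Exponential Time Hypothesis (ETH), the dependence on $\varepsilon$ is optimal up to the degree of the polynomial in the exponent.
Finally, we give deterministic algorithms with competitive ratio $4/3$ and with expected ratio $4/3$ for arbitrary costs (Theorems~\ref{thm:comp} and~\ref{thm:expratio}).
Neither bound can be improved, even with randomization and unlimited computation.

\paragraph{Other related work}
Halld\'orsson and de Lima~\cite{hdl} studied sorting with adversarial values.
In the stochastic model, Bampis {\em et al.}~\cite{bampis} also treat minima of several overlapping sets, and Megow and Schl\"oter~\cite{megow} treat set selection.
Al-Thani and Nagarajan~\cite{althani} give constant approximation ratios for the more general task of identifying an approximate minimizer.
Diwan {\em et al.}~\cite{diwan} study spanning trees with random binary weights.
Our approximation scheme follows a pattern that Segev and Singla~\cite{segev} used for other probing problems: cut an optimal order into a few blocks, guess their statistics, and solve an assignment problem.

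\paragraph{Organization of the paper}
Section~\ref{sec:sorting} treats sorting and Section~\ref{sec:minimum} treats the minimum problem; they can be read independently.
Section~\ref{sec:future} lists what remains open.

\section{Sorting}
\label{sec:sorting}

The task is to output a permutation that puts $v_1,\ldots,v_n$ in non-decreasing order.
Throughout the paper, as in~\cite{chlt}, the support of each distribution reaches both ends of its interval, and the probabilities $\Prob[v_i\le t]$ and $\Prob[v_i\ge t]$ are available in constant time for every interval endpoint~$t$.
Running times in this section count arithmetic operations and comparisons.
We write $w(S)=\sum_{i\in S}w_i$.

\begin{lemma}[\cite{hdl}]
\label{lem:hdl}
A set of queries is feasible if and only if the unqueried intervals are pairwise disjoint and contain no revealed value.
In particular, if $v_i\in I_j$ for some $i\ne j$, then every feasible set contains $j$.
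\end{lemma}

Call an unqueried interval {\bf forced} if it contains a revealed value or another input interval.
Every tree eventually queries a forced interval, so we may query it at once without changing the final query set.
Suppose next that nothing is forced, and that the unqueried intervals form two parts such that no interval of one part meets an interval of the other.
Then the optimal expected costs of the parts add up, because fixing the values of one part turns a tree for the whole into a tree for the other part.

Following~\cite{chlt}, we assume that the interval graph is proper and connected, so that $\ell_1<\cdots<\ell_n$, $r_1<\cdots<r_n$ and $\ell_{i+1}<r_i$.
Then
\begin{equation}
\label{eq:cover}
k<i<j \mbox{ and } I_k\cap I_j\ne\emptyset \quad\Longrightarrow\quad I_i\subseteq I_k\cup I_j .
\end{equation}
Hence, once $I_i$ and all forced intervals have been queried, no unqueried interval before $I_i$ meets an unqueried interval after~$I_i$.
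This also explains why the assumption is harmless.
For a general input, we compute the tables below for each component of the intervals that contain no other interval.
What remains after the forced queries is a collection of non-interacting runs of consecutive intervals from these components, and the tables cover every such run.

\subsection{A cubic algorithm}

As in~\cite{chlt}, the subproblems are runs of consecutive intervals.
The {\bf range} $[a,b]$ is the instance consisting of $I_a,\ldots,I_b$ alone.
It is convenient to maximize the {\bf gain} of a tree, that is, the expected total cost of the intervals it does not query.
Let $G[a,b]$ be the maximum gain for $[a,b]$, and let $V(a,b,i)$ be the maximum gain among the trees that start by querying~$I_i$.
An empty range has gain $0$, and
\begin{equation}
\label{eq:G}
G[a,a]=w_a,\qquad V(a,a,a)=0,\qquad G[a,b]=\max_{a\le i\le b}V(a,b,i)\quad\mbox{for } a<b .
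\end{equation}

After querying $I_i$, an optimal tree may {\bf cascade}, that is, query forced intervals until there are none.
We first describe where the cascade stops without reference to the order of its queries.
Fix $a$.
Say that $k$ is {\bf $b$-closed} if $v_j\ge r_k$ for all $j$ with $k<j\le b$.
Let $\lambda(i,b)$ be the largest $b$-closed index $k$ with $a\le k<i$, or $a-1$ if there is none.
Symmetrically, let $\rho$ be the smallest $k$ with $i<k\le b$ such that $v_j\le\ell_k$ for all $j$ with $a\le j<k$, or $b+1$ if there is none.

\begin{lemma}
\label{lem:cascade}
In the range $[a,b]$, querying $I_i$ and cascading leaves unqueried exactly the ranges $[a,\lambda(i,b)]$ and $[\rho,b]$.
Consequently,
\[
V(a,b,i)=\Exp\bigl[G[a,\lambda(i,b)]\bigr]+\Exp\bigl[G[\rho,b]\bigr].
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to consider the left side.
Write $\lambda=\lambda(i,b)$.
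If some index $k\le\lambda$ were queried, the first one to be queried would be forced by a value $v_j$ with $j>\lambda$.
This is impossible, since $v_j\ge r_\lambda\ge r_k$.

Now let $\lambda<k<i$, and assume inductively that $k+1,\ldots,i$ are all queried.
Since $k$ is not $b$-closed, some $j$ with $k<j\le b$ has $v_j<r_k$, and thus $v_j\in I_k$.
If $j\le i$, then $v_j$ is revealed and forces~$I_k$.
If $j>i$, then~(\ref{eq:cover}) gives $v_i\in I_k$ or $v_i\in I_j$.
In the first case $v_i$ forces $I_k$.
In the second case $v_i$ forces $I_j$, and then $v_j$ forces~$I_k$.

When the cascade ends, the two remaining ranges do not interact.
Conditioned on the revealed values, the unrevealed ones are still independent and have their original distributions.
The formula follows.
\end{proof}

To evaluate these expectations, define
\[
e(k,b)=\prod_{k<j\le b}\Prob[v_j\ge r_k],\qquad f(k,a)=\prod_{a\le j<k}\Prob[v_j\le\ell_k],
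\]
and the two tables
\begin{equation}
\label{eq:alpha}
\alpha(a,b)=G[a,b]-V(a,b,b),\qquad \beta(a,b)=G[a,b]-V(a,b,a).
\end{equation}
Thus $\alpha$ and $\beta$ record how much is lost by having to query the last or the first interval of a range.

\begin{lemma}
\label{lem:identity}
For all $a\le i\le b$,
\begin{equation}
\label{eq:V}
V(a,b,i)=\sum_{a\le k<i}e(k,b)\,\alpha(a,k)+\sum_{i<k\le b}f(k,a)\,\beta(k,b).
\end{equation}
\end{lemma}

\begin{proof}
We show that the first sum equals $\Exp[G[a,\lambda(i,b)]]$; the second sum is symmetric.
Both quantities are $0$ for $i=a$, so it suffices to compare their increments.

Let $a\le i<b$.
If $i$ is not $b$-closed, then $\lambda(i+1,b)=\lambda(i,b)$.
If $i$ is $b$-closed, then $\lambda(i+1,b)=i$.
Moreover, in this case $v_{i+1},\ldots,v_b\ge r_i$, so an index $k<i$ is $b$-closed exactly when it is $i$-closed, and $\lambda(i,b)=\lambda(i,i)$.
Therefore
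\[
G[a,\lambda(i+1,b)]-G[a,\lambda(i,b)]=\Ind[i\mbox{ is $b$-closed}]\cdot\bigl(G[a,i]-G[a,\lambda(i,i)]\bigr).
\]
The first factor depends only on $v_{i+1},\ldots,v_b$ and has expectation $e(i,b)$.
The second depends only on $v_a,\ldots,v_i$.
By Lemma~\ref{lem:cascade} applied to $[a,i]$, its expectation is $G[a,i]-V(a,i,i)=\alpha(a,i)$.
By independence, the expected increment is $e(i,b)\,\alpha(a,i)$.
\end{proof}

We represent an optimal tree by a best first query for each range.
The tree makes that query, cascades, and recurses on the two remaining ranges.

\begin{theorem}
\label{thm:cubic}
An optimal decision tree for the stochastic sorting problem can be computed in time $\Oh(n^3)$ and space $\Oh(n^2)$.
\end{theorem}

\begin{proof}
All values of $e$ and $f$ are obtained as running products in time $\Oh(n^2)$.
Process the ranges by increasing length.
The right-hand side of~(\ref{eq:V}) refers only to ranges shorter than $[a,b]$, and it consists of a prefix sum and a suffix sum.
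So the values $V(a,b,i)$ for all $i$ take time $\Oh(n)$ together.
From them, (\ref{eq:G}) and~(\ref{eq:alpha}) give $G[a,b]$, a best first query, $\alpha(a,b)$ and $\beta(a,b)$, which is all that we store.
\end{proof}

As an illustration, take the intervals $(0,100)$, $(95,105)$, $(98,198)$ with unit costs and uniform distributions.
We get $\alpha(1,2)=0.45$ and $\beta(2,3)=0.63$, and then $V(1,3,i)=0.8925$, $0.784$, $0.9085$ for $i=1,2,3$.
These agree with the expected costs $2.1075$, $2.216$, $2.0915$ computed for this instance in~\cite{chlt}.

\subsection{Below cubic time}

When $i$ is far from both ends of the range, the first sum in~(\ref{eq:V}) does not depend on $b$, and the second does not depend on $a$.
This lets us delegate most of the work to matrix products, in the spirit of Valiant's parsing algorithm~\cite{valiant}.

\begin{theorem}
\label{thm:subcubic}
Suppose that the $(\min,+)$ product of two real $s\times s$ matrices can be computed in time $\Oh(s^{3-\gamma})$, where $0<\gamma\le 1$.
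Then the tables $G,\alpha,\beta$ can be computed in time $\Oh(n^2d+n^{3-\gamma/(1+\gamma)})$.
Given the tables, a best first query for any range can be found in time $\Oh(n)$.
\end{theorem}

\begin{proof}
The last claim follows from~(\ref{eq:V}).
For the first, note that $I_k$ and $I_j$ are disjoint if $j-k\ge d$, as otherwise $I_k,\ldots,I_j$ would be a clique of size greater than~$d$.
Along with $\alpha$ and $\beta$ we maintain, in constant time per entry,
\[
A[a,i]=\sum_{a\le k<i}e(k,n)\,\alpha(a,k),\qquad B[i,b]=\sum_{i<k\le b}f(k,1)\,\beta(k,b).
\]
The first sum in~(\ref{eq:V}) equals $A[a,i]$ if $i\le b-d$, and the second equals $B[i,b]$ if $i\ge a+d$.
For fixed $a$ and $b$, the remaining values of the two sums are obtained by adding one term at a time, in time $\Oh(d)$ in total.
After that, any single $V(a,b,i)$ is available in constant time.

Let $s=\max(d,\lceil n^{1/(1+\gamma)}\rceil)$, and split the indices into consecutive groups $X_1,X_2,\ldots$ of size~$s$ (the last may be smaller).
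Process the pairs $(x,y)$ with $x\le y$ by increasing $y-x$.
For each $z$ with $x+2\le z\le y-2$, the submatrices $A[X_x,X_z]$ and $B[X_z,X_y]$ are already known.
Their $(\max,+)$ product gives $\max_{i\in X_z}V(a,b,i)$ for all $a\in X_x$ and $b\in X_y$.
Then go through the ranges $[a,b]$ with $a\in X_x$ and $b\in X_y$ by increasing length.
Each has at most $4s$ candidates $i$ that are not covered by the products, including $i=a$ and $i=b$, and we evaluate these directly.

There are $\Oh((n/s)^3)$ products, so the total time is $\Oh(n^2s+n^3/s^{\gamma})$, which is as claimed.
\end{proof}

Alman and Vassilevska Williams~\cite{avw} compute the real $(\min,+)$ product by a Las Vegas algorithm in expected time $\Oh(s^{2.998})$.
This gives expected time $\Oh(n^2d+n^{2.9981})$ for sorting.
The deterministic $\Oh(s^{2.993})$ bound of~\cite{bez} gives $\Oh(n^2d+n^{2.9931})$.

\section{Finding the Minimum}
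\label{sec:minimum}

We now want to identify an index of minimum value; the value itself need not be learned.
As in~\cite{chlt}, we may assume that $n\ge2$ and
\begin{equation}
\label{eq:normal}
\ell_1<\ell_2\le\cdots\le\ell_n<r_1<r_j\qquad\mbox{for all } j\in R=\{2,\ldots,n\}.
\end{equation}
To see this, take an unsolved instance and an unqueried interval $I$ with the smallest left endpoint, breaking ties in favor of the longest.
If $I$ contains a revealed value or another unqueried interval, then it belongs to every feasible set, so we query it and repeat.
Otherwise we discard the revealed values and the intervals to the right of $I$, and (\ref{eq:normal}) holds.
The queries made in this way add the same amount to our cost and to each benchmark, so all upper bounds below carry over.

A set $S\subseteq R$ {\bf hits} if $v_j<r_1$ for some $j\in S$, and otherwise it {\bf misses}.
We write
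\[
q_j=\Prob[v_j\ge r_1],\qquad q=\prod_{j\in R}q_j,\qquad W=w(R),\qquad m=\min_i v_i,\qquad M=\{j:\ell_j<m\}.
\]
The set $M$ contains $1$ and every index of minimum value.

We use two kinds of strategies.
\Sweep\ queries the unqueried intervals in order of index, and stops as soon as some revealed value is at most the next left endpoint.
It queries exactly the members of $M$ that were not queried before.
Run from the start, it has expected cost
\[
F=\Exp[w(M)]=\sum_{j=1}^n w_j\prod_{i<j}\Prob[v_i>\ell_j].
\]
For a permutation $\sigma$ of $R$, the strategy $\Probe(\sigma)$ queries $R$ in the order $\sigma$ until the first hit, and then runs \Sweep.
If there is no hit, it outputs $1$ without querying~$I_1$.

The next lemma is due to Chaplick {\em et al.}~\cite[Section~3]{chlt}.
We include a short proof.

\begin{lemma}[\cite{chlt}]
\label{lem:structure}
A set $Q$ is feasible if and only if $Q\supseteq M$, or $Q=R$ and $R$ misses.
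Either \Sweep\ or some $\Probe(\sigma)$ is an optimal decision tree.
\end{lemma}

\begin{proof}
The listed sets are clearly feasible.
Conversely, let $Q$ certify that $v_i$ is minimum.
If $i\in Q$, then every unqueried $j$ has $\ell_j\ge v_i=m$, so $Q\supseteq M$.
If $i\notin Q$, then all other intervals are queried, since they intersect $I_i$, and their values are at least $r_i$.
By~(\ref{eq:normal}) this requires $i=1$.

Until a tree queries $I_1$ or sees a hit, the precise values it has seen affect neither $M$ nor the distribution of the other values.
So some optimal tree follows a fixed sequence of queries up to that moment.
If the sequence contains $1$, then the final query set always contains $M$, and \Sweep\ is at least as good.
Otherwise the sequence is a permutation of $R$.
After a hit, all of $M$ is needed, so it is optimal to continue with \Sweep.
\end{proof}

Let $P_j$ be the set of predecessors of $j$ in $\sigma$.
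An index $j\in R$ is queried by $\Probe(\sigma)$ if and only if $j\in M$ or $P_j$ misses.
Hence the cost of this strategy is
\begin{equation}
\label{eq:pointwise}
w(M)-w_1\cdot\Ind[R\mbox{ misses}]+\sum_{j\in R}w_j\cdot\Ind[P_j\mbox{ misses and }m\le\ell_j].
\end{equation}
For $S\subseteq R$ and $t<r_1$, define
\begin{equation}
\label{eq:omega}
\omega(S,t)=\Prob[S\mbox{ misses and }m\le t]=\prod_{i\in S}q_i\cdot\Bigl(1-\prod_{i\in\{1,\ldots,n\}\setminus S}\Prob[v_i>t]\Bigr).
\end{equation}
Then $\Probe(\sigma)$ has expected cost $F-qw_1+\Phi(\sigma)$, where $\Phi(\sigma)=\sum_{j\in R}w_j\,\omega(P_j,\ell_j)$ is the {\bf waste} of $\sigma$.
By Lemma~\ref{lem:structure},
\begin{equation}
\label{eq:opt}
\opt^*=\min\Bigl(F,\ F-qw_1+\min_\sigma\Phi(\sigma)\Bigr).
\end{equation}

In Sections~\ref{sec:hard} and~\ref{sec:eptas}, the costs and the probabilities at interval endpoints are rational numbers given in the input.

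\subsection{Hardness}
\label{sec:hard}

When hits are rare, the waste is, to first order, a sum of terms that each depend on the relative order of two intervals.
We use these terms to encode the arcs of a digraph.

For a digraph $H$ and an ordering $\sigma$ of its vertices, let $\back(\sigma)$ be the number of arcs whose head precedes their tail, and let $\fas(H)=\min_\sigma\back(\sigma)$.
Computing $\fas(H)$ is the feedback arc set problem.
Karp~\cite{karp} reduced vertex cover on $N$ vertices to this problem on digraphs with $2N$ vertices and no cycles of length $1$ or $2$.
So it is NP-hard on such digraphs, and under ETH it has no $2^{\oh(N)}$-time algorithm~\cite{ipz}.

\begin{theorem}
\label{thm:hard}
It is NP-hard to approximate $\opt^*$ for the stochastic minimum problem within a factor $1+n^{-10}$.
This holds even if all query costs are $1$, all endpoints are integers in $[0,n+2]$, and all input probabilities are multiples of $1/(n^8(n+1))$.
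Hence the problem is strongly NP-hard and has no fully polynomial approximation scheme unless $\mathrm{P}=\mathrm{NP}$.
Under ETH, it has no approximation scheme with running time $2^{\oh(\varepsilon^{-1/10})}\poly(n)$.
\end{theorem}

\begin{proof}
Let $H$ be a digraph on $R=\{2,\ldots,n\}$ with no cycles of length $1$ or $2$.
By adding isolated vertices we may assume $n\ge9$.
For $i<j$ in $R$, let $c_{ij}$ be $1$ if $(i,j)$ is an arc, $-1$ if $(j,i)$ is an arc, and $0$ otherwise.
Put
\[
\eta=n^{-7},\qquad u=\frac1{n+1},\qquad p_i=3i,\qquad b_{ij}=\frac{3(j-i)+c_{ij}}{n}.
\]
These numbers satisfy
\begin{equation}
\label{eq:b}
(1-u)\,b_{ij}=u\,(p_j-p_i+c_{ij}).
\end{equation}

Let $I_1=(0,n+1)$ and $I_i=(i,n+2)$ for $i\in R$, all with cost~$1$.
The value $v_1$ has mass $u$ spread uniformly on $(0,2)$ and mass $1-u$ spread uniformly on $(n,n+1)$.
Thus $\Prob[v_1\le\ell_j]=u$ for all $j\in R$.
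For $i\in R$, the distribution function of $v_i$ is linear between consecutive integers, with
\[
\Prob[v_i\le j]=\eta\, b_{ij}\quad(i<j\le n),\qquad \Prob[v_i\le n+1]=\eta\, p_i .
\]
This is a valid distribution, because $0<b_{i,i+1}<\cdots<b_{in}<3<p_i<1/\eta$.

Fix a permutation $\sigma$. By~(\ref{eq:omega}),
\[
\omega(P_j,\ell_j)=\prod_{i\in P_j}(1-\eta p_i)-(1-u)\prod_{i\in P_j}(1-\eta p_i)\prod_{i\in R\setminus P_j,\ i<j}(1-\eta b_{ij}).
\]
Both terms involve a product $\prod_i(1-x_i)$ with $x_i\in[0,1]$ and $\sum_ix_i\le\eta\sum_{i\in R}p_i\le2\eta n^2$.
Such a product exceeds $1-\sum_ix_i$ by an amount between $0$ and $\frac12(\sum_ix_i)^2\le2\eta^2n^4$.
So, with an error of at most $2\eta^2n^4$ in absolute value, $\omega(P_j,\ell_j)$ equals
\[
u-u\eta\sum_{i\in P_j}p_i+(1-u)\,\eta\sum_{i\in R\setminus P_j,\ i<j}b_{ij}.
\]
Sum this over $j\in R$ and collect the terms that belong to a pair $i<j$.
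If $i$ precedes $j$, the pair contributes $-u\eta p_i$.
If $j$ precedes $i$, it contributes $-u\eta p_j+(1-u)\eta b_{ij}$, which is $-u\eta p_i+u\eta c_{ij}$ by~(\ref{eq:b}).
The sum of $c_{ij}$ over the pairs of the second kind is $\back(\sigma)-a$, where $a$ is the number of arcs $(j,i)$ with $j>i$.
The number $\kappa=a+\sum_{2\le i<j\le n}p_i$ does not depend on $\sigma$, and
\begin{equation}
\label{eq:gap}
\bigl|\Phi(\sigma)-(n-1)u-u\eta\,(\back(\sigma)-\kappa)\bigr|\le2\eta^2n^5=u\eta\cdot\frac{2(n+1)}{n^2}<\frac{u\eta}4 .
\end{equation}

It remains to rule out \Sweep.
Since $\back(\sigma)\le\binom{n-1}2\le\kappa-1$, inequality~(\ref{eq:gap}) gives
\[
\Phi(\sigma)<(n-1)u=1-2u<1-2\eta n^2\le q .
\]
So the second term attains the minimum in~(\ref{eq:opt}), and
\[
\bigl|\opt^*-(F-q+(n-1)u-u\eta\kappa)-u\eta\cdot\fas(H)\bigr|<u\eta/4 .
\]
The expression in parentheses is computable in polynomial time.
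As $\opt^*\le n$, an estimate within a factor $1+n^{-10}$ has additive error at most $n^{-9}\le u\eta/4$.
Rounding to the nearest integer then recovers $\fas(H)$.
The last two claims follow by taking $\varepsilon=n^{-10}$.
\end{proof}

The same bounds apply to finding a near-optimal tree that branches, as in~\cite{chlt}, on the region between consecutive endpoints in which each value falls.
In our instances all misses fall in one region.
Following that branch gives \Sweep\ or a strategy $\Probe(\sigma)$ that is no more expensive than the tree, and whose cost we can compute.
As pointed out in~\cite{chlt}, hardness of the minimum problem also implies hardness of the stochastic $k$-th smallest value and minimum spanning tree problems, which contain it as a special case.

\subsection{An approximation scheme}
\label{sec:eptas}

Let $1/\varepsilon\ge2$ be an integer.
If $q<\varepsilon$, then~(\ref{eq:opt}) and $F\ge w_1$ give $\opt^*\ge(1-\varepsilon)F$, so \Sweep\ has approximation ratio at most $1+2\varepsilon$.
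From now on assume $q\ge\varepsilon$, and scale the costs so that $W=1$.
Every $\Probe(\sigma)$ pays $W$ when $R$ misses, so its expected cost is at least~$\varepsilon$.
It is therefore enough to minimize $\Phi$ up to an additive error $\Oh(\delta)$, where $\delta=\varepsilon^2$.

Let $K=2/\delta$.
Any ordering of $R$ can be cut into $K$ consecutive pieces, some possibly empty, such that each piece is a singleton or has cost at most $\delta$.
Indeed, close the current nonempty piece whenever the next element would bring its cost above $\delta$.
Then any two consecutive pieces together cost more than $\delta$, so fewer than $K$ pieces are created.

Cut the order $2,\ldots,n$ in this way into {\bf groups} $J_1,\ldots,J_K$.
Let $t_0=\ell_1$, and let $t_c$ be the largest left endpoint in $J_1\cup\cdots\cup J_c$.
Consider an ordered partition $B=(B_1,\ldots,B_K)$ of $R$ into possibly empty {\bf blocks}.
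Write $B_{<s}=B_1\cup\cdots\cup B_{s-1}$ and $B_{\ge s}=R\setminus B_{<s}$, and define
\[
\Psi(B)=\sum_{s=1}^K\sum_{c=1}^K w(B_s\cap J_c)\cdot\omega(B_{<s},t_c).
\]

\begin{lemma}
\label{lem:blocks}
If $\sigma$ lists $B_1,\ldots,B_K$ in this order, then $\Phi(\sigma)\le\Psi(B)$.
Conversely, for every $\sigma$ there is a partition $B$ with $\Psi(B)\le\Phi(\sigma)+2\delta$.
\end{lemma}

\begin{proof}
The function $\omega(S,t)$ is non-increasing in $S$ and non-decreasing in $t$.
For $j\in B_s\cap J_c$ we have $P_j\supseteq B_{<s}$ and $\ell_j\le t_c$, which proves the first claim.

For the second, cut $\sigma$ into blocks as described above.
For $j\in B_s\cap J_c$,
\[
\omega(B_{<s},t_c)-\omega(P_j,\ell_j)\le\Prob[B_{<s}\mbox{ misses and }P_j\mbox{ hits}]+\Prob[\ell_j<m\le t_c].
\]
The first probability is zero if $B_s$ is a singleton.
Otherwise $w(B_s)\le\delta$, and the probability is at most that of $B_s$ being the first block that hits.
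These events are disjoint for different $s$, so the first probabilities, weighted by $w_j$, sum to at most $\delta$.

Likewise, the second probability is zero if $J_c$ is a singleton.
Otherwise $w(J_c)\le\delta$, and the probability is at most $\Prob[t_{c-1}<m\le t_c]$.
These events are disjoint for different $c$, so they also contribute at most~$\delta$.
\end{proof}

The advantage of $\Psi$ is that it depends on only a few sums.
Put $h_j=-\ln q_j$ and $g_{jc}=-\ln\Prob[v_j>t_c]$, so that $0\le g_{jc}\le h_j$.
Give each $j\in R$ a vector $x_j$ of dimension $D=2K+1$.
Its coordinates are $h_j$, the numbers $g_{jc}$, and the numbers $w_j\cdot\Ind[j\in J_c]$, for $c=1,\ldots,K$.
Then
\begin{equation}
\label{eq:mass}
\sum_{j\in R}\|x_j\|_\infty\le W+\ln(1/q)\le1+\ln(1/\varepsilon)\le1/\varepsilon .
\end{equation}
The {\bf loads} of $B$ are the $KD$ coordinates of the sums $\sum_{j\in B_s}x_j$.
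Let $\tau=\delta/K^2$, and call two partitions {\bf close} if corresponding loads differ by at most $\tau$.
By~(\ref{eq:omega}),
\[
\omega(B_{<s},t_c)=\exp\Bigl(-\sum_{j\in B_{<s}}h_j\Bigr)\cdot\Bigl(1-\Prob[v_1>t_c]\cdot\exp\Bigl(-\sum_{j\in B_{\ge s}}g_{jc}\Bigr)\Bigr).
\]
This number lies in $[0,1]$.
It changes by at most $K\tau$ when we pass to a close partition, because $e^{-x}$ is $1$-Lipschitz for $x\ge0$.
The $K^2$ weights $w(B_s\cap J_c)$ sum to $1$, and each changes by at most $\tau$.
Hence, for close partitions $B$ and $B'$,
\begin{equation}
\label{eq:lip}
|\Psi(B)-\Psi(B')|\le K\tau+K^2\tau\le2\delta .
\end{equation}

The next lemma uses the rounding argument of Lenstra, Shmoys and Tardos~\cite{lst}.

\begin{lemma}
\label{lem:list}
In time $2^{\poly(1/\varepsilon)}$ times a polynomial in the input size, we can compute a list of partitions such that every partition is close to one in the list.
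\end{lemma}

\begin{proof}
Round each coordinate of each $x_j$ down to a non-negative rational number, with error at most $\tau/(4n)$, and call the result $\tilde x_j$.
This lowers any load by at most $\tau/4$.
Let $\theta=\tau/(4KD)$.
Call $j$ big if $\|\tilde x_j\|_\infty>\theta$, and small otherwise.
By~(\ref{eq:mass}) there are at most $1/(\varepsilon\theta)$ big indices.

Enumerate all assignments of the big indices to blocks, together with all vectors $z_1,\ldots,z_K\in[0,1/\varepsilon]^D$ whose coordinates are multiples of $\theta$.
There are $2^{\poly(1/\varepsilon)}$ choices.
For each choice, consider the following linear program in variables $\xi_{js}\ge0$, where $j$ ranges over the small indices:
\[
\sum_{s}\xi_{js}=1\quad\mbox{for all }j,\qquad z_s\le\sum_j\xi_{js}\,\tilde x_j\le z_s+(\theta,\ldots,\theta)\quad\mbox{for all }s.
\]
If it is feasible, compute a vertex, put each small $j$ in some block $s$ with $\xi_{js}>0$, and add the resulting partition to the list.

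At a vertex, the number of positive variables is at most the number of small indices plus $KD$.
So at most $KD$ indices are split between blocks, and the rounding changes any load by at most $KD\theta=\tau/4$.

Given a partition $B$, take the choice that agrees with $B$ on the big indices, and in which $z_s$ is the sum of the small $\tilde x_j$ in $B_s$, rounded down.
This program is feasible.
The loads of the resulting partition differ from those of $B$ by at most $\theta+\tau/4+\tau/4\le\tau$.
\end{proof}

\begin{theorem}
\label{thm:eptas}
For the stochastic minimum problem with arbitrary query costs, a decision tree with approximation ratio $1+\varepsilon$ can be computed deterministically in time $2^{\poly(1/\varepsilon)}$ times a polynomial in the input size.
\end{theorem}

\begin{proof}
The case $q<\varepsilon$ was treated above.
Otherwise, turn each partition from Lemma~\ref{lem:list} into a permutation by listing its blocks in order.
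Return the cheapest among \Sweep\ and the corresponding strategies $\Probe(\sigma)$; their expected costs can be computed exactly.

If \Sweep\ is optimal, we are done.
If $\Probe(\sigma^*)$ is optimal, then Lemma~\ref{lem:blocks}, Lemma~\ref{lem:list} and~(\ref{eq:lip}) show that some listed $\sigma$ has $\Phi(\sigma)\le\Phi(\sigma^*)+4\delta$.
In this case $\opt^*\ge\varepsilon$, so our expected cost is at most $\opt^*+4\varepsilon^2\le(1+4\varepsilon)\opt^*$.
Rescaling $\varepsilon$ completes the proof.
\end{proof}

\subsection{Tight ratios against the offline optimum}

Although the best permutation is hard to find, the natural order $\sigma_0=(2,3,\ldots,n)$ is enough to get the best possible guarantees against $\OPT$.
The algorithms of Bampis {\em et al.}~\cite{bampis} begin by querying either $I_1$ or all of $R$, and their $3/2$ lower bound applies to algorithms of that form.
The strategy $\Probe(\sigma_0)$ escapes it by stopping at the first hit.

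In this subsection we scale the costs so that $w_1=1$, and we write $x^+=\max(x,0)$.
Let
\[
U=\sum_{j\in R}w_j\cdot\Ind[v_1\le\ell_j].
\]
This variable depends only on $v_1$.
If $R$ misses, then $m=v_1$ and $w(M)=1+W-U$.
So Lemma~\ref{lem:structure} gives
\begin{equation}
\label{eq:OPT}
\OPT=w(M)-\Ind[R\mbox{ misses}]\cdot(1-U)^+ .
\end{equation}
For $\sigma_0$ we have $P_j=\{2,\ldots,j-1\}$, and all $i\ge j$ have $v_i>\ell_j$.
Hence
\begin{equation}
\label{eq:natural}
\mbox{if $P_j$ misses, then}\quad m\le\ell_j\iff v_1\le\ell_j .
\end{equation}

Once the intervals are sorted, each of the next two algorithms chooses its strategy in time $\Oh(n)$.

\begin{theorem}
\label{thm:comp}
For arbitrary query costs, the algorithm that runs \Sweep\ if $\Phi(\sigma_0)\ge q$, and $\Probe(\sigma_0)$ otherwise, has competitive ratio at most $4/3$.
\end{theorem}

\begin{proof}
Let $\pi_j=\prod_{2\le i<j}q_i$ be the probability that $P_j$ misses, and put
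\[
T=\sum_{j\in R}w_j\pi_j,\qquad Y=\sum_{j\in R}w_j\pi_j\cdot\Ind[v_1\le\ell_j],\qquad z=\max(1,T).
\]
Write $\Phi_0=\Phi(\sigma_0)$.
By~(\ref{eq:natural}) we have $\Phi_0=\Exp[Y]\le T$.
Also $j\in M$ whenever $P_j$ misses and $v_1>\ell_j$, so
\begin{equation}
\label{eq:F}
F\ge1+T-\Phi_0 .
\end{equation}
Since $0\le Y\le\min(U,z)$ and $z\ge1$, we have $(1-U)^+\le1-Y/z$.
By~(\ref{eq:OPT}) and independence,
\[
\Exp[\OPT]\ge F-q+q\Phi_0/z .
\]

Let $\mu=\min(q,\Phi_0)$, $\nu=\max(q,\Phi_0)$ and $\Delta=z-\nu\ge0$.
The algorithm has expected cost $C=F-q+\mu$, so
\[
C-\Exp[\OPT]\le\mu-\frac{\mu\nu}z=\frac{\mu\Delta}z\le\frac{(\mu+\Delta)^2}{4z}\le\frac{\mu+\Delta}4 ,
\]
where the last step uses $\mu+\Delta\le\nu+\Delta=z$.
On the other hand, (\ref{eq:F}) gives
\[
C\ge1+T-\nu=\min(1,T)+\Delta\ge\mu+\Delta .
\]
Thus $C-\Exp[\OPT]\le C/4$, that is, $C\le\frac43\Exp[\OPT]$.
\end{proof}

For the expected ratio we choose between the same two strategies by a different rule.
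Let $z=\max(1,W)$ and $y=\Exp[U]/z$, and define
\[
\rho_1=\frac{q(1-y)}W,\qquad\rho_2=y(z-q).
\]

\begin{theorem}
\label{thm:expratio}
For arbitrary query costs, the algorithm that runs \Sweep\ if $\rho_1\le\rho_2$, and $\Probe(\sigma_0)$ otherwise, has expected ratio at most $4/3$.
\end{theorem}

\begin{proof}
By~(\ref{eq:OPT}), \Sweep\ pays more than $\OPT$ only if $R$ misses and $U<1$.
In that case $\OPT=W$ and the excess is $1-U$.
Since $(1-U)^+\le1-U/z$, the expected ratio of \Sweep\ is at most $1+\rho_1$.

By~(\ref{eq:pointwise}) and~(\ref{eq:natural}), $\Probe(\sigma_0)$ pays at most $w(M)-\Ind[R\mbox{ misses}]+U$.
By~(\ref{eq:OPT}), its excess over $\OPT$ is at most $U$ if $R$ hits, and at most $(U-1)^+\le U(1-1/z)$ if $R$ misses.
Whenever the excess is positive, $\OPT=w(M)\ge1$.
So the expected ratio of $\Probe(\sigma_0)$ is at most
\[
1+(1-q)\,zy+q\,(z-1)\,y=1+\rho_2 .
\]

Suppose for a contradiction that $\rho_1>1/3$ and $\rho_2>1/3$.
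Then $0<y<1$ and $0<q<z$.
If $W\ge1$, then $z=W$, and the two inequalities read $3(1-y)>z/q$ and $3y>1/(z-q)$.
Adding them gives
\[
3>1+\frac{z-q}q+\frac1{z-q}\ge1+\frac2{\sqrt q}\ge3 .
\]
If $W<1$, then $z=1$ and $y\le W$, so $3q>y/(1-y)$ and $3(1-q)>1/y$.
Adding these gives
\[
3>\frac y{1-y}+\frac{1-y}y+1\ge3 .
\]
Both cases are impossible.
\end{proof}

Both theorems are tight.
The bound for the competitive ratio is from~\cite{bampis}, and the one for the expected ratio uses the same instance with a different probability.

\begin{proposition}
No algorithm, even a randomized one, has competitive ratio below $4/3$ or expected ratio below $4/3$.
\end{proposition}

\begin{proof}
Let $I_1=(0,2)$, $I_2=(1,3)$, $w_1=1$ and $w_2=2$.
Let $\Prob[v_1>1]=p$, and let $\Prob[v_2<2]$ tend to~$0$.
In the limit, $\OPT=1$ if $v_1\le1$, and $\OPT=2$ otherwise.
Starting with $I_1$ costs at least $1$ and $3$ in these two cases, and starting with $I_2$ costs at least $2$ in both.

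For $p=1/2$, either start has expected cost at least $2$, while $\Exp[\OPT]=3/2$.
For $p=2/3$, the two starts have expected ratios at least $\frac13\cdot1+\frac23\cdot\frac32=\frac43$ and $\frac13\cdot2+\frac23\cdot1=\frac43$.
A randomized algorithm is a mixture of the two starts.
\end{proof}

\section{Further Questions}
\label{sec:future}

For sorting, we do not know whether truly subcubic time is possible when $d=\Theta(n)$.
In that regime both sums in~(\ref{eq:V}) depend on both ends of the range, so the maximum over $i$ is no longer a $(\max,+)$ product.
We also have no lower bound that rules out nearly quadratic time.

For the minimum problem, our reduction relies on the freedom to choose a different piecewise uniform distribution for each interval.
The approximation scheme covers uniform distributions, but the exact complexity of that case remains open.
Finally, the $k$-th smallest value and minimum spanning tree problems are now known to be NP-hard in this model, and it is natural to ask whether they also admit approximation schemes.

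\end{document}
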